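\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\PFin}{\mathsf{PFin}}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Split globes]{Split globes: descent without hyperdescent\\ in condensed mathematics and flat geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condensed anima are sheaves on profinite sets that are also required to descend along hypercovers. Whether this requirement is redundant has been open for every uncountable cutoff cardinal $\kappa$. We prove in ZFC that it is not redundant for any $\kappa>\aleph_\omega$. The reason is that a classical non-hypercomplete $\infty$-topos is a retract of the $\infty$-topos of sheaves over a single profinite set. The same retraction shows that the pro-\'etale, fpqc, v- and arc-topologies are not hypercomplete above this cutoff. Under the generalized continuum hypothesis, a second construction settles $\kappa=\aleph_\omega$.
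\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Idea and result}

\begin{definition}
An $\infty$-topos is \emph{hypercomplete} when all of its $\infty$-connective morphisms are equivalences.
\end{definition}

\para{Explanation.} Let $\PFin_\kappa$ be the site of profinite sets of weight $<\kappa$, covered by finite jointly surjective families. A presheaf of spaces $F$ that takes finite disjoint unions to products is
\begin{itemize}
\item a \emph{sheaf} when $F(X)\simeq\lim F(Y_\bullet)$ for the \v Cech nerve $Y_\bullet$ of every surjection $Y\to X$, and
\item a \emph{hypersheaf} when this holds for every hypercover $Y_\bullet\to X$.
\end{itemize}
The hypersheaves are the $\kappa$-condensed anima. The $\infty$-topos $\Shv(\PFin_\kappa)$ is hypercomplete precisely when every sheaf is a hypersheaf. Aoki records this as a ``fundamental question'', open for every $\kappa>\aleph_0$ \cite[Sec.~3.3]{Aoki}.

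\para{Claim.} The answer is negative for every $\kappa>\aleph_\omega$. We construct a profinite set $X$ of weight $\aleph_\omega$, with closed subsets satisfying
\begin{equation}\label{eq:globe}
V_0=X,\qquad U_n^+\cup U_n^-=V_n,\qquad U_n^+\cap U_n^-=V_{n+1},
\end{equation}
such that the morphism
\begin{equation}\label{eq:comparison}
\colim_{n,\pm}\,U_n^\pm\longrightarrow X
\end{equation}
in $\Shv(\PFin_\kappa)$ is $\infty$-connective and not an equivalence (Thm.~\ref{thm:main}). If $2^{\aleph_n}=\aleph_{n+1}$ for all $n<\omega$, the answer is also negative for $\kappa=\aleph_\omega$ (Thm.~\ref{thm:simple}). We do not settle the cutoffs below $\aleph_\omega$, among them the light case $\kappa=\aleph_1$.

\para{Upshot.} Hypercompletion cannot be dropped from the definition of pyknotic spaces \cite{BH}, whose cutoff is inaccessible. Nor can it be dropped for the strong limit cutoffs of \cite{Scholze}, except possibly for $\kappa=\aleph_\omega$ when the generalized continuum hypothesis fails below it. A sheaf of chain complexes can vanish on all extremally disconnected sets without being zero. Over any nonzero commutative ring, with a sufficiently large cutoff, fpqc descent does not imply fpqc hyperdescent (Thm.~\ref{thm:schemes}).

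\subsection{Background}
Pavlovic and Hughes \cite{PH} follow Par\'e \cite{Pare} in explaining descent by idempotents. In their nucleus of an adjunction, each of two structures is presented through retracts of the other. The limits needed for descent are then splittings of idempotents, which every functor preserves. Splitting also appears twice in our argument, although we invoke none of their theorems. On the small scale, the objects over which all covers split supply the points of our sites. On the large scale, we assemble such points into a split idempotent on a whole topos. The splitting is specified by equations between sets, yet it carries with it the $\infty$-connective objects, which no sheaf of sets can detect.

The topos that we split off is the example of Dugger, Hollander and Isaksen \cite[Appendix~A]{DHI}; see also \cite{Rezk}. Several earlier results come close to the question without deciding it. Mondal and Reinecke \cite{MR} proved that \emph{hypersheaves} on a replete topos are Postnikov complete. Bergfalk and Lambie-Hanson \cite{BLH} found profinite sets that are not compact as condensed anima, which also concerns hypersheaves. Aoki \cite{Aoki} and Zelich \cite{Zelich} found faithfully flat maps that are not descendable. Aoki's example lives at $\aleph_\omega$, like ours, but the functor that it exhibits already fails \v Cech descent.

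Two devices are borrowed from general topology. Translating an ultrafilter around a group, as in Prop.~\ref{prop:sigma}, is van Douwen's method of embedding $P$-spaces into extremally disconnected spaces \cite{DvM}. The closing-off argument of Lemma~\ref{lem:support} is familiar from the study of cellularity in topological groups \cite{AT}.

\subsubsection*{Name} We call a configuration \eqref{eq:globe} a \emph{globe}, because its inclusions reverse those among the hemispheres and equators of the infinite-dimensional sphere.

\subsection{Overview}
Sec.~\ref{sec:poset} reviews the posetal example. Sec.~\ref{sec:ladders} gives a criterion for it to be a retract. The data required by the criterion are built in Sec.~\ref{sec:double}, and the main theorem is proved in Sec.~\ref{sec:main}. Sec.~\ref{sec:simple} treats $\kappa=\aleph_\omega$, and Sec.~\ref{sec:schemes} moves on to schemes.

\section{Posetal descent: from covers to globes}\label{sec:poset}

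\subsection{The generic globe}
Let $\GG$ be the poset
\[
v_0>u_0^+,u_0^->v_1>u_1^+,u_1^->v_2>\cdots
\]
in which $u_n^+$ and $u_n^-$ are incomparable. It has finite meets. Declare that the sieve generated by $u_n^\pm$ covers $v_n$, and that no other proper sieve covers. This is a subcanonical Grothendieck topology. A presheaf $F$ is a sheaf when
\begin{equation}\label{eq:MV}
F(v_n)\simeq F(u_n^+)\times_{F(v_{n+1})}F(u_n^-)\qquad\text{for all }n.
\end{equation}
Let $\HH\subset\GG$ consist of the elements $u_n^\pm$. Evaluation at an element of $\HH$ preserves colimits of presheaves and inverts the covering sieves. Hence sheafification does not change the values on $\HH$. By the comparison lemma, sheaves of \emph{sets} on $\GG$ are the same as presheaves on $\HH$. Their finite limits and epimorphisms are computed pointwise on $\HH$.

A \emph{sheaf of complexes} means a sheaf with values in the derived $\infty$-category $D(\ZZ)$. We write $\ZZ[-]$ for the free such sheaf.

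\subsection{The generic globe is not hypercomplete}
Let $T=\colim_{u\in\HH}u$ in $\Shv(\GG)$. For $w\in\GG$, put $\HH_{\ge w}=\{u\in\HH\mid u\ge w\}$.

\begin{lemma}[cf.~\cite{DHI,Rezk}]\label{lem:DHI}
The sheaf $T$ is $\infty$-connective and is not terminal.
\end{lemma}

\begin{proof}
The colimit computed in presheaves takes $w$ to the nerve of $\HH_{\ge w}$. This nerve is contractible for $w\in\HH$, and is $S^{n-1}$ for $w=v_n$.

Any truncation $F=\tau_{\le k}T$ therefore has contractible values on $\HH$. By \eqref{eq:MV}, $F(v_n)$ is a path space in $F(v_{n+1})$. So if all $F(v_n)$ are $j$-truncated, with $j\ge-1$, then they are all $(j-1)$-truncated. Hence $F$ is terminal, and $T$ is $\infty$-connective.

The cone of $\ZZ[T]\to\ZZ[v_0]$ is the sheafification of the presheaf of shifted augmented chains
\[
K(w)=\widetilde C_*(\HH_{\ge w})[1].
\]
The nerves of the two posets $\HH_{\ge u_n^\pm}$ intersect in the nerve of $\HH_{\ge v_n}$, and their union is the nerve of $\HH_{\ge v_{n+1}}$. Pushouts in $D(\ZZ)$ are pullbacks, so $K$ is already a sheaf. It is nonzero, since $K(v_n)\simeq\ZZ[n]$.
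\end{proof}

\subsection{A stalk at infinity}
If a presheaf of complexes $N$ vanishes on $\HH$, then the squares in \eqref{eq:MV} give maps $N(v_n)\to N(v_{n+1})[-1]$. Define
\[
\Phi(N)=\colim_n N(v_n)[-n].
\]
For example, $\Phi(K)\simeq\ZZ$.

\begin{lemma}\label{lem:phi}
If $N$ vanishes on $\HH$ and $\Phi(N)\not\simeq0$, then the sheafification of $N$ is nonzero.
\end{lemma}

\begin{proof}
The presheaves with zero sheafification are generated under shifts and colimits by the cones of the linearized covering sieves. Each of these cones is concentrated at a single $v_n$. The presheaves that vanish on $\HH$ and are killed by $\Phi$ include these cones, and are closed under shifts and colimits.
\end{proof}

\section{From ladders of points to retracts of topoi}\label{sec:ladders}

\subsection{Sites, globes and ladders}
All sites $\CC$ are essentially small ordinary categories with finite limits. An \emph{inverse image functor} is a functor between $\infty$-topoi that preserves colimits and finite limits. Such functors preserve $\infty$-connective morphisms and commute with $\ZZ[-]$. We use the following universal property \cite[Prop.~6.2.3.20]{HTT}.
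\begin{quote}
$(\ast)$ Restriction to $\CC$ identifies the inverse image functors $\Shv(\CC)\to\mathcal X$ with the functors $\CC\to\mathcal X$ that preserve finite limits and take covering families to effective epimorphic families.
\end{quote}
A \emph{point} of $\CC$ is such a functor with values in sets.

\begin{definition}
A \emph{globe} in $\CC$ is an object $X=V_0$ with subobjects $V_n$ and $U_n^\pm$, such that $U_n^+$ and $U_n^-$ cover $V_n$ and intersect in $V_{n+1}$.

A \emph{ladder} is a sequence of points $p_0,p_1,\dots$ with natural maps $d^\pm\colon p_n\to p_{n+1}$, such that
\begin{equation}\label{eq:ladder}
d^\delta d^+=d^\delta d^-\qquad\text{for }\delta=\pm.
\end{equation}
The ladder \emph{splits} the globe when there are elements $a_n^\pm\in p_n(X)$ such that, for all signs $\eps$ and $\delta$,
\begin{equation}\label{eq:split}
d^\delta a_n^\eps=a_{n+1}^\delta,\qquad a_n^\eps\in p_n(U_n^\eps),\qquad a_n^\eps\notin p_n(V_{n+1}).
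\end{equation}
\end{definition}

Given a ladder and $Y\in\CC$, define a presheaf $p(Y)$ on $\HH$. Its value at $u_n^\pm$ is $p_n(Y)$, and its restriction from $u_n^\eps$ to $u_{n+1}^\delta$ is $d^\delta$. This is functorial because, by \eqref{eq:ladder}, a composite of restrictions depends only on its last sign. Regard $p(Y)$ as a sheaf of sets on $\GG$. The functor $p$ preserves finite limits and covers, since every $p_n$ does. By $(\ast)$ it extends to
\begin{equation}\label{eq:pstar}
p^*\colon\Shv(\CC)\longrightarrow\Shv(\GG).
\end{equation}

\subsection{Split globes are retracts}

\begin{proposition}\label{prop:retract}
Suppose that a globe on $X$ is split by a ladder. Then
\begin{enumerate}
\item[(a)] $\Shv(\GG)$ is a retract of $\Shv(\CC)_{/X}$ along inverse image functors;
\item[(b)] the morphism \eqref{eq:comparison} is $\infty$-connective and is not an equivalence;
\item[(c)] it does not become an equivalence after applying $\ZZ[-]$.
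\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $W\subseteq X$ for the subobject that corresponds to $w\in\GG$. By $(\ast)$, the assignment $w\mapsto W$ extends to $g^*\colon\Shv(\GG)\to\Shv(\CC)_{/X}$.

The first condition in \eqref{eq:split} says that the $a_n^\eps$ form a global section $a$ of $p(X)$. Applying $p^*$ and pulling back along $a$ gives $r^*\colon\Shv(\CC)_{/X}\to\Shv(\GG)$.

The subterminal sheaf $r^*g^*w$ is inhabited at $u_n^\eps$ exactly when $a_n^\eps\in p_n(W)$. If $w\ge u_n^\eps$, this holds by the second condition in \eqref{eq:split}. Otherwise $w\le u_n^{-\eps}$, so $W\cap U_n^\eps\subseteq V_{n+1}$, and it fails by the third condition. Thus $r^*g^*w=w$. The identification is natural because both sides are subterminal. By $(\ast)$ we get $r^*g^*\simeq\mathrm{id}$.

(b) The morphism \eqref{eq:comparison} is $g^*(T\to1)$, and $r^*$ takes it back to $T\to1$. Apply Lemma~\ref{lem:DHI}.

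(c) Linearize \eqref{eq:comparison}, take the cone, and apply $p^*$. The result is the sheafification of
\[
N(w)=\bigoplus_{x\in p(X)(w)}\widetilde C_*(\HH_x)[1],\qquad\text{where }\HH_x=\{u\in\HH\mid x\in p(U)(w)\}.
\]
Suppose $w\in\HH$, so that $p(-)(w)$ is a point. If $x$ lies in $V_n$, then it lies in one of the $U_n^\pm$. If it lies in both, then it lies in $V_{n+1}$. So $\HH_x$ either has a least element or is the whole cofiltered poset $\HH$. In both cases it is contractible, and $N$ vanishes on $\HH$.

For any $w$ and $x=a|_w$, part (a) gives $\HH_x=\HH_{\ge w}$. Hence $a$ induces a map $K\to N$ that is the inclusion of a summand at each $w$. It follows that $H_0\Phi(K)=\ZZ$ embeds into $H_0\Phi(N)$. Apply Lemma~\ref{lem:phi}.
\end{proof}

\subsection{Split covers give points}\label{sec:germs}
A compact Hausdorff space is \emph{extremally disconnected} when disjoint open sets have disjoint closures. These are the Stone spaces of complete Boolean algebras. By Gleason's theorem \cite{Gleason}, maps out of them lift along all surjections of compact Hausdorff spaces.

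For such a space $S$ and $s\in S$, the functor of germs
\begin{equation}\label{eq:germ}
Y\longmapsto\colim_{s\in S'\subseteq S}\operatorname{Hom}(S',Y),\qquad S'\text{ clopen},
\end{equation}
is a point of $\PFin_\kappa$, whatever the weight of $S$. It preserves finite limits because the colimit is filtered. Given a cover $\{Y_i\to Y\}$, a map $S'\to Y$ lifts to $\coprod Y_i$, and the lift lands in a single $Y_i$ near $s$.

\section{The doubling functor}\label{sec:double}

\subsection{Doubling has a fixed point}
Fix a set $I$ of cardinality $\aleph_\omega$. For a Boolean algebra $B$, let $\mathrm{Fr}(B)$ be the free Boolean algebra on the set $B\sqcup I$. Let $\mathrm{Fr}(B)\to B$ be the surjection that is the identity on $B$ and zero on $I$. Its kernel pair defines the \emph{doubling functor}
\[
\mathrm{Db}(B)=\mathrm{Fr}(B)\times_B\mathrm{Fr}(B).
\]
This functor preserves filtered colimits. The colimit $B$ of the initial chain $2\to\mathrm{Db}(2)\to\mathrm{Db}^2(2)\to\cdots$ therefore satisfies $B\cong\mathrm{Db}(B)$, as in \cite{Adamek}. It has cardinality $\aleph_\omega$.

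Let $X$ be the Stone space of $B$. Put $J=B\sqcup I$ and $C=(\ZZ/2)^J$. Stone duality says that $X$ embeds into $C$, and is at the same time the union of two copies of $C$ glued along that embedding. Explicitly, there are closed embeddings
\[
e\colon X\to C,\qquad i^+,i^-\colon C\to X,
\]
such that $X=i^+C\cup i^-C$, and $i^+c=i^-c'$ holds exactly when $c=c'\in e(X)$. All $I$-coordinates vanish on $e(X)$. Define
\[
h=i^+e=i^-e\colon X\to X,\qquad f^\pm=e\,i^\pm\colon C\to C.
\]
Then
\begin{equation}\label{eq:ff}
f^+f^\delta=f^-f^\delta,\qquad i^\eps f^\delta=h\,i^\delta.
\end{equation}
Since $h$ is injective, the closed sets
\begin{equation}\label{eq:ourglobe}
V_n=h^n(X),\qquad U_n^\pm=h^ni^\pm(C)
\end{equation}
satisfy \eqref{eq:globe}. Moreover,
\begin{equation}\label{eq:boundary}
h^ni^\eps(c)\in V_{n+1}\iff c\in e(X).
\end{equation}
If $C$ were extremally disconnected, \eqref{eq:ff} would already give a ladder. We have to replace $C$ by extremally disconnected spaces without losing these equations.

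\subsection{Refining the topology factors through a projective}
Let $\Gamma\subseteq C$ be the smallest subgroup that contains the unit vectors $1_t$, for $t\in I$, and is closed under $f^+$ and $f^-$. It has cardinality $\aleph_\omega$. For $A\subseteq J$, put
\[
\Gamma_A=\{g\in\Gamma\mid g|_A=0\}.
\]
Let $\tau_n$ be the topology on $\Gamma$ whose basic open sets are the cosets of the $\Gamma_A$ with $|A|<\aleph_n$. These topologies get finer as $n$ grows. Each coordinate of $f^\pm$ depends on finitely many coordinates, so $f^\pm$ is continuous for every $\tau_n$.

For a field $F$, define two rings:
\begin{itemize}
\item $O_n(F)$ consists of the $\tau_n$-locally constant functions $\Gamma\to F$;
\item $Q_n(F)$ consists of the $\tau_n$-locally constant $F$-valued functions on dense open subsets of $\Gamma$, identified when they agree on a dense open set.
\end{itemize}
Then $O_n(F)\subseteq Q_n(F)$, and $\Gamma$ acts on both rings by translations. The ring $Q_n(F)$ is von Neumann regular. Its idempotents form the complete Boolean algebra of regular open sets of $\tau_n$. The space $\Spec Q_n(F)$ is thus nonempty and extremally disconnected.

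\begin{proposition}\label{prop:sigma}
There are a residue field $F'$ of $Q_n(F)$ and a ring homomorphism
\[
\sigma_n\colon Q_n(F)\longrightarrow O_{n+1}(F')
\]
whose restriction to $O_n(F)$ is the inclusion.
\end{proposition}

\begin{proof}
Choose an ultrafilter of idempotents that contains all clopen neighborhoods of $0\in\Gamma$. Let $\mathfrak m$ be the corresponding maximal ideal, and put $F'=Q_n(F)/\mathfrak m$. For $r\in Q_n(F)$ and $g\in\Gamma$, define
\[
\sigma_n(r)(g)=r(g+{-})\bmod\mathfrak m.
\]
This is a ring homomorphism into the functions $\Gamma\to F'$. If $r\in O_n(F)$, then $r(g+{-})$ is the constant $r(g)$ near $0$, so $\sigma_n(r)=r$.

By Lemma~\ref{lem:support} below, any $r\in Q_n(F)$ is invariant under some $\Gamma_A$ with $|A|<\aleph_{n+1}$. Then so is $\sigma_n(r)$, which is therefore $\tau_{n+1}$-locally constant.
\end{proof}

\begin{lemma}\label{lem:index}
If $|A|<\aleph_n$, then $\Gamma_A$ has index $<\aleph_n$ in $\Gamma$.
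\end{lemma}

\begin{proof}
This is clear for finite $A$, so let $A$ be infinite. Put $E=\{0\}\cup\{1_t\mid t\in I\}$. Then $\Gamma$ is the union of the sets $\psi(E^m)$, where $\psi\colon C^m\to C$ ranges over the countably many terms in $+$, $f^+$ and $f^-$.

Each $\psi$ is continuous, so its $A$-coordinates depend only on the coordinates in some $A'\subseteq J$ with $|A'|\le|A|$. The elements of $E^m$ have at most $|A|$ different restrictions to $A'$. Hence the elements of $\Gamma$ have at most $|A|$ different restrictions to $A$.
\end{proof}

\begin{lemma}\label{lem:support}
Every $r\in Q_n(F)$ is invariant under $\Gamma_A$ for some $A$ with $|A|\le\aleph_n$.
\end{lemma}

\begin{proof}
Put $\lambda=\aleph_n$, and let $r$ be defined on the dense open set $\Omega$. We choose increasing sets $A_\alpha\subseteq J$ of cardinality $<\lambda$, for $\alpha<\lambda$, and write $\Gamma_\alpha=\Gamma_{A_\alpha}$. Start from $\emptyset$ and take unions at limits. Choose $A_{\alpha+1}$ so that every coset of $\Gamma_\alpha$ contains a \emph{marked} coset of $\Gamma_{\alpha+1}$, which lies in $\Omega$ and on which $r$ is constant. This is possible because $\Omega$ is dense, $\Gamma_\alpha$ has fewer than $\lambda$ cosets, and $\lambda$ is regular. Put $A=\bigcup_\alpha A_\alpha$.

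Let $x,y\in\Omega$ with $x-y\in\Gamma_A$. Choose a basic open subgroup $H$ such that $r$ is defined and constant on each of $x+H$ and $y+H$. The subgroups $(H+\Gamma_\alpha)/H$ decrease inside $\Gamma/H$, which has fewer than $\lambda$ elements. So for some $\alpha$,
\[
H+\Gamma_\alpha=H+\Gamma_{\alpha+1}.
\]
Let $z+\Gamma_{\alpha+1}$ be the marked coset in $x+\Gamma_\alpha=y+\Gamma_\alpha$. Both $z-x$ and $z-y$ lie in $H+\Gamma_{\alpha+1}$, so the marked coset meets both $x+H$ and $y+H$. Hence $r(x)=r(z)=r(y)$.

Thus, for $g\in\Gamma_A$, the functions $r$ and $r(g+{-})$ agree on the dense open set $\Omega\cap(\Omega-g)$.
\end{proof}

\subsection{The doubling maps lift to a ladder of rings}\label{sec:rings}
Let $k$ be a commutative ring, and let $F_0$ be a field over $k$. Given $F_n$, let $F_{n+1}$ be any extension of the field $F_n'$ provided by Prop.~\ref{prop:sigma}. Put $R_n=Q_n(F_n)$, and write $C(X,k)$ for the ring of locally constant functions on $X$. Define $k$-algebra homomorphisms
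\begin{align*}
d^\delta&\colon R_n\to R_{n+1},& d^\delta(r)&=\sigma_n(r)\circ f^\delta,\\
a_n^\eps&\colon C(X,k)\to R_n,& a_n^\eps(\varphi)&=\varphi\circ h^ni^\eps|_\Gamma.
\end{align*}

\begin{proposition}\label{prop:rings}
These homomorphisms have the following properties.
\begin{enumerate}
\item[(a)] $d^\delta d^+=d^\delta d^-$ and $d^\delta a_n^\eps=a_{n+1}^\delta$.
\item[(b)] If $\varphi$ vanishes on $U_n^\eps$, then $a_n^\eps(\varphi)=0$.
\item[(c)] For every nonzero idempotent $b\in R_n$, there is $\varphi$ vanishing on $V_{n+1}$ with $b\,a_n^\eps(\varphi)\ne0$.
\item[(d)] There are $s_n\in\Spec R_n$ such that both maps $\Spec d^\pm$ take $s_{n+1}$ to $s_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The element $d^\eps(r)$ lies in $O_{n+1}(F_{n+1})$, where $\sigma_{n+1}$ is the inclusion. So $d^\delta d^\eps(r)=\sigma_n(r)\circ f^\eps f^\delta$, which is independent of $\eps$ by \eqref{eq:ff}. In the same way,
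\[
d^\delta a_n^\eps(\varphi)=\varphi\circ h^ni^\eps f^\delta=\varphi\circ h^{n+1}i^\delta.
\]

(b) This is immediate from \eqref{eq:ourglobe}.

(c) The function $b$ equals $1$ on some coset of $\Gamma_A$ with $|A|<\aleph_n$. Pick $t\in I\setminus A$. The coset is stable under adding $1_t$, so it contains an element $g$ whose $t$-coordinate is $1$. Then $g\notin e(X)$, and $h^ni^\eps(g)\notin V_{n+1}$ by \eqref{eq:boundary}. Let $\varphi$ be the characteristic function of a clopen set that contains $h^ni^\eps(g)$ and misses $V_{n+1}$. Then $b\,a_n^\eps(\varphi)$ equals $1$ near $g$.

(d) By compactness, there is a sequence $(s_n)$ compatible with $\Spec d^+$. It is then compatible with $\Spec d^-$, because $s_{n+1}$ is the image of $s_{n+2}$ and $d^+d^-=d^+d^+$.
\end{proof}

\section{The condensed globe splits}\label{sec:main}

\subsection{The Retract Theorem}

\begin{theorem}\label{thm:main}
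Let $\kappa>\aleph_\omega$. The globe \eqref{eq:ourglobe} in $\PFin_\kappa$ is split by a ladder. Hence $\Shv(\GG)$ is a retract of $\Shv(\PFin_\kappa)_{/X}$, and $\Shv(\PFin_\kappa)$ is not hypercomplete.
\end{theorem}

\begin{proof}
The closed subsets of $X$ have weight at most $\aleph_\omega$, so the globe lies in $\PFin_\kappa$. Residue fields of Boolean rings are $\mathbb F_2$, so in Sec.~\ref{sec:rings} we may take $k=F_n=\mathbb F_2$ for all $n$. The rings $R_n$ are then complete Boolean algebras.

Let $p_n$ be the functor of germs \eqref{eq:germ} at $s_n\in\Spec R_n$. It is a point by Sec.~\ref{sec:germs}. By Prop.~\ref{prop:rings}(d), precomposition with $\Spec d^\pm$ gives natural maps $p_n\to p_{n+1}$. By Stone duality, each $a_n^\eps$ defines a germ in $p_n(X)$.

Part (a) of Prop.~\ref{prop:rings} gives \eqref{eq:ladder} and the first condition in \eqref{eq:split}. Part (b) gives the second. Part (c) says that no nonempty clopen subset of $\Spec R_n$ is mapped into $V_{n+1}$, which gives the third. Apply Prop.~\ref{prop:retract}.
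\end{proof}

\subsection{Consequences of the Retract Theorem}

\begin{corollary}
For $\kappa>\aleph_\omega$, there is a nonzero sheaf of complexes on $\PFin_\kappa$ whose homology sheaves are all zero. It vanishes on every extremally disconnected set in $\PFin_\kappa$. In particular, the hypercompletion functor from sheaves of complexes to the derived $\infty$-category of $\kappa$-condensed abelian groups is not an equivalence.
\end{corollary}

\begin{proof}
Let $L$ be the cone of the linearization of \eqref{eq:comparison}. By Prop.~\ref{prop:retract}(b,c), it is nonzero and its homology sheaves vanish. Every class in $H_*L(S)$ therefore dies along some surjection onto $S$. If $S$ is extremally disconnected, the surjection splits and the class is zero.
\end{proof}

\begin{corollary}
For $\kappa>\aleph_\omega$, the $\infty$-topos of sheaves on compact Hausdorff spaces of weight $<\kappa$, with finite jointly surjective covers, is not hypercomplete.
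\end{corollary}

\begin{proof}
By Gleason's theorem, the functors $p_n$ are also points of this site, and they split the same globe.
\end{proof}

\section{Simple counterexample}\label{sec:simple}

At $\kappa=\aleph_\omega$, the space $X$ is no longer available. Under the generalized continuum hypothesis, we can start from a convergent sequence instead, and let the weight grow at each step.

Call a subset of $\omega_n$ \emph{small} if it has cardinality $<\aleph_n$, and \emph{large} otherwise. Write $=^*$ and $\subseteq^*$ for equality and inclusion up to small sets. An ultrafilter is \emph{uniform} if its members are large. Let $\mathfrak X_n$ be the Boolean algebra of small and cosmall subsets of $\omega_n$, and let $X_n$ be its Stone space. The quotient map $q_n\colon\beta\omega_n\to X_n$ collapses the uniform ultrafilters to a point $\infty$. In particular, $X_0=\mathbb N\cup\{\infty\}$. Put $M_n=\ZZ[X_n]/\ZZ[\infty]$.

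\begin{theorem}\label{thm:simple}
Assume $2^{\aleph_n}=\aleph_{n+1}$ for all $n<\omega$, and let $\kappa\ge\aleph_\omega$. There are maps
\[
M_0\to M_1[1]\to M_2[2]\to\cdots
\]
of sheaves of complexes on $\PFin_\kappa$ whose colimit is nonzero. In particular, $\Shv(\PFin_{\aleph_\omega})$ is not hypercomplete.
\end{theorem}

The proof rests on another retraction, this time of the space of uniform ultrafilters on $\omega_n$ onto $X_{n+1}$. Convergent transfinite sequences of ultrafilters go back to \cite{BSV}.

\begin{lemma}\label{lem:uniform}
Let $\lambda=\omega_n$, and assume $2^\lambda=\lambda^+$. There are uniform ultrafilters $s_n$ and $z_\alpha$, for $\alpha<\lambda^+$, on $\lambda$, and a Boolean homomorphism $\rho\colon\mathfrak X_{n+1}\to\mathcal P(\lambda)/\mathrm{small}$, such that
\begin{enumerate}
\item[(a)] every $Z\in s_n$ belongs to $z_\alpha$ for all sufficiently large $\alpha$;
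\item[(b)] $\rho(E)\in z_\alpha$ if and only if $\alpha\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset of $\lambda$ \emph{negligible} if it has density zero, when $n=0$, or is nonstationary, when $n>0$. The negligible sets form a proper ideal containing the small sets. Any $\lambda$ of them are contained, up to small sets, in a single one. Also, given $\lambda$ large sets, some negligible set meets each of them in a large set. To see this, list each of them $\lambda$ times and pick points along the list, each more than twice the supremum of the earlier ones.

Let $s_n=\{Z_\beta\mid\beta<\lambda^+\}$ be an ultrafilter with no negligible members. We construct functions $g_\alpha\colon\lambda\to\alpha+1$, starting from $g_0=0$, such that
\[
A_\alpha=\{x\mid g_\alpha(x)<\alpha\}\ \text{ is negligible},\qquad \min(g_\alpha,\beta)=^*g_\beta\ \text{ for }\beta<\alpha.
\]

\emph{Successors.} Choose a negligible set $D_\alpha$, disjoint from $A_\alpha$, that meets every finite intersection of the $Z_\beta$, $\beta<\alpha$, in a large set. Let $z_\alpha$ be a uniform ultrafilter containing $D_\alpha$ and these $Z_\beta$. This secures (a). Let $g_{\alpha+1}$ agree with $g_\alpha$ on $A_\alpha\cup D_\alpha$, and be $\alpha+1$ elsewhere.

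\emph{Limits.} Let $(\beta_i)_{i<\mu}$ be increasing and cofinal in $\alpha$, with $\mu\le\lambda$. Choose a negligible $A$ with $A_{\beta_i}\subseteq^*A$ for all $i$. The sets
\[
E_i=\{x\mid\min(g_{\beta_i}(x),\beta_j)\ne g_{\beta_j}(x)\text{ for some }j<i\}
\]
are small, since $\lambda$ is regular. Put $g_\alpha(x)=g_{\beta_i}(x)$ for the least $i$ with $x\in(A\cap A_{\beta_i})\setminus E_i$, and put $g_\alpha(x)=\alpha$ if there is no such $i$. Then $A_\alpha\subseteq A$.

Fix $j$, and take $x$ outside the small set $(A_{\beta_j}\setminus A)\cup E_j$. If $x\in A_{\beta_j}$, then the least $i$ is at most $j$, and $g_\alpha(x)=g_{\beta_j}(x)$. Otherwise no $i\le j$ qualifies, and any $i>j$ that qualifies gives a value $\ge\beta_j$. So $\min(g_\alpha,\beta_j)=^*g_{\beta_j}$, as required.

For $E\subseteq\alpha<\lambda^+$, put $\rho(E)=g_\alpha^{-1}(E)$. Up to small sets this is independent of $\alpha$, and it extends to $\mathfrak X_{n+1}$ by complements. For $\gamma>\alpha$, the function $g_\gamma$ takes the value $\alpha$ on all but a small part of $D_\alpha$. This gives (b).
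\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:simple}]
\emph{The maps.} Let $Y_n$ be the Stone space of the algebra of those $Z\subseteq\omega_n$ with $Z=^*\rho(E)$ for some $E\in\mathfrak X_{n+1}$. Let $y_n\colon\beta\omega_n\to Y_n$ be the quotient map. Both $X_n$ and $Y_n$ have weight at most $\aleph_{n+1}$.

By Lemma~\ref{lem:uniform}(b), $Z$ determines $E$. The surjection $Z\mapsto E$ exhibits $X_{n+1}$ as a closed subset of $Y_n$, and collapsing this subset gives $X_n$. This is also a quotient of sheaves, because the kernel pair of $Y_n\to X_n$ is covered by the diagonal and $X_{n+1}\times X_{n+1}$. We obtain exact sequences of abelian sheaves
\begin{equation}\label{eq:ses}
0\to M_{n+1}\to\ZZ[Y_n]/\ZZ[\infty]\to M_n\to0,
\end{equation}
and hence maps $M_n\to M_{n+1}[1]$. The homology sheaves of $L=\colim M_n[n]$ vanish. In a hypercomplete $\infty$-topos this would force $L\simeq0$. So it remains to show that $L\not\simeq0$.

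\emph{The ladder.} Let $t^+\colon\beta\omega_{n+1}\to\beta\omega_n$ extend $\alpha\mapsto z_\alpha$, and let $t^-$ be constant at $s_n$. Both maps land in the uniform ultrafilters. By Lemma~\ref{lem:uniform}(a), both take every uniform ultrafilter to $s_n$. So all composites $t^\eps t^\delta$ are constant at $s_n$, and the germs at the $s_n$ form a ladder. By Lemma~\ref{lem:uniform}(a,b),
\begin{equation}\label{eq:yt}
y_nt^+=q_{n+1},\qquad y_nt^-=\infty,\qquad q_nt^\pm=\infty.
\end{equation}
Let $p^*$ be the functor \eqref{eq:pstar}. Filtered colimits preserve \eqref{eq:MV}, so
\[
H_0\big(p^*L(v_0)\big)=\colim_nH^n(v_0;p^*M_n).
\]
The transition maps are the connecting maps $\gamma$ of \eqref{eq:ses}.

\emph{The class.} The group $p^*M_m(u_n^\pm)$ is free on the germs in $p_n(X_m)$ other than $\infty$. By \eqref{eq:yt}, there is a section $\xi_n\in p^*M_n(v_n)$ equal to $[q_n]$ on $u_n^+$ and to $0$ on $u_n^-$. These two pieces lift along \eqref{eq:ses} to $[y_n]$ and $0$. Again by \eqref{eq:yt}, the difference of the lifts on $v_{n+1}$ is $\xi_{n+1}$. Hence $\gamma\xi_n=\pm\partial\xi_{n+1}$, where $\partial$ is the Mayer--Vietoris boundary of \eqref{eq:MV}. It follows that
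\[
\gamma^{n+1}\xi_0=\pm\partial^{n+1}\xi_{n+1}.
\]
The objects of $\HH$ have no higher cohomology. So $\partial$ is injective in positive degrees, and this class vanishes only if $\xi_{n+1}$ is a sum of restrictions from $u_n^+$ and $u_n^-$.

Suppose that it is. Restricting to $u_{n+1}^+$ and comparing basis elements, we find a map $g$ from a clopen neighborhood of $s_n$ to $X_{n+1}$, with $g\,t^+=q_{n+1}$ near $s_{n+1}$. Thus $g(z_\alpha)=\alpha$ for all $\alpha$ in a large set. Divide this set into two large parts. They consist of isolated points of $X_{n+1}$, so their preimages under $g$ are disjoint open subsets of $\beta\omega_n$. By Lemma~\ref{lem:uniform}(a), both have $s_n$ in their closure. This contradicts extremal disconnectedness. Hence $\xi_0$ survives to the colimit, and $L\not\simeq0$.
\end{proof}

\section{The same globe in algebraic geometry}\label{sec:schemes}

Fix a nonzero commutative ring $k$. For a closed subset $Y$ of the space $X$ of Sec.~\ref{sec:double}, put $\underline Y=\Spec C(Y,k)$. This is a closed subscheme of $\underline X$, and the construction preserves intersections.

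\begin{theorem}\label{thm:schemes}
Let $\CC$ be an essentially small full subcategory of affine $k$-schemes that is closed under finite limits and contains all $\underline Y$. Equip it with a pretopology of finite jointly surjective families, in which $\underline{Y_1}$ and $\underline{Y_2}$ always cover $\underline{Y_1\cup Y_2}$. Then $\Shv(\GG)$ is a retract of $\Shv(\CC)_{/\underline X}$, and $\Shv(\CC)$ is not hypercomplete.
\end{theorem}

The required covers are faithfully flat and ind-\'etale. So for every $\kappa>\aleph_\omega+|k|$, the theorem applies to the fpqc, v- and arc-topologies \cite{BM} on $k$-algebras of cardinality $<\kappa$. It also applies to the affine pro-\'etale site of $\Spec k$ \cite{BS}, with the same cutoff.

\begin{proof}
Choose $\theta\ge\aleph_\omega$ bounding the cardinalities of all coordinate rings in $\CC$. In Sec.~\ref{sec:rings}, take all $F_n$ algebraically closed, with $|F_0|>\theta$. Define $p_n$ by \eqref{eq:germ}, using the point $s_n$ of the $k$-scheme $\Spec R_n$. It preserves finite limits.

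To see that $p_n$ preserves covers, let $\{Z_i\to Z\}$ be a cover and let $S'\to Z$ represent a germ. Extend the latter to a map $\Spec R_n\to Z\sqcup\Spec k$. By Lemma~\ref{lem:lift} below, this lifts to $\coprod Z_i\sqcup\Spec k$. Near $s_n$, the lift lands in a single $Z_i$.

Thus the $p_n$ are points. As in Thm.~\ref{thm:main}, Prop.~\ref{prop:rings} says that they form a ladder that splits the globe $\underline{U_n^\pm}$. Apply Prop.~\ref{prop:retract}.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\theta\ge\aleph_\omega$, and let $F$ be algebraically closed with $|F|>\theta$. Let $A\to A'$ be a map of rings of cardinality $\le\theta$ that is surjective on spectra. Then every homomorphism $A\to Q_n(F)$ extends to $A'$.
\end{lemma}

\begin{proof}
Write $Q=Q_n$. Over any $Q(L)$, all modules are flat and all ideals are generated by idempotents. Each element of $Q(F)$ takes at most $\aleph_\omega$ values. So we can choose a strictly increasing chain $(L_\alpha)_{\alpha\le\theta}$ of algebraically closed subfields of $F$ such that $A$ maps into $Q(L_0)$. Enumerate $A'=\{x_\alpha\mid\alpha<\theta\}$. We choose $t_\alpha\in Q(L_{\alpha+1})$ so that all the maps
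\[
Q(L_\alpha)\longrightarrow P_\alpha=\big(A'\otimes_AQ(L_\alpha)\big)/(x_\beta-t_\beta\mid\beta<\alpha)
\]
are injective. For $\alpha=\theta$ the map is then bijective, which proves the lemma.

For $\alpha=0$, the map is surjective on spectra and its source is reduced, so it is injective. At a limit, a relation involves finitely many $\beta$, so injectivity follows from an earlier stage by flat base change.

For the successor step, put $x=x_\alpha$, $R=Q(L_\alpha)$, $R'=Q(L_{\alpha+1})$ and $P'=P_\alpha\otimes_RR'$. By flatness, $R'\to P'$ is injective. Call a nonzero idempotent $b$ \emph{good} if $bR'\to bP'/(x-c)$ is injective for some constant $c\in L_{\alpha+1}$. We claim that there is a good idempotent below every nonzero idempotent $b$.
\begin{itemize}
\item Suppose that $bR[T]\to bP_\alpha$, $T\mapsto x$, is injective. Take $c\in L_{\alpha+1}\setminus L_\alpha$. At a point of $\Spec bR$, let $\ell\subseteq\ell'$ be the residue fields of $R$ and $R'$. Then $c$ is transcendental over $\ell$, since a relation would hold pointwise on an open subset of $\Gamma$, with coefficients in $L_\alpha$. The fiber of $P_\alpha$ contains $\ell[T]$, so it stays nonzero after base change along $\ell[T]\to\ell'$, $T\mapsto c$. Thus all fibers of $bP'/(x-c)$ over $bR'$ are nonzero, and $b$ is good.

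\item Otherwise a nonzero polynomial over $bR$ kills $x$. Shrinking $b$, we may assume that its coefficients are constant, so that $b\prod_{j=1}^m(x-c_j)=0$ with $c_j\in L_\alpha$. If nothing below $b$ were good, we could choose idempotents $b\ge b_1\ge\dots\ge b_m\ne0$ with $b_j\in(x-c_j)P'$. Then $b_m=b\,b_1\cdots b_m$ would vanish in $P'$, which is impossible.
\end{itemize}
A maximal disjoint family of good idempotents therefore corresponds to disjoint open sets with dense union in $\Gamma$. Their constants glue to an element $t_\alpha\in R'$. Every nonzero idempotent meets a member of the family, so none lies in the kernel of $R'\to P'/(x-t_\alpha)=P_{\alpha+1}$.
\end{proof}

\section{Closing}

\para{Summary.} A single object over which all covers split gives a point, and no point detects an $\infty$-connective morphism. Infinitely many such objects, joined by pairs of maps satisfying \eqref{eq:ladder}, do detect one. The doubling functor supplied the equations, and the topologies $\tau_n$ lifted them to objects over which covers split. Because the outcome is a retraction, we never had to compute a sheafification on the large site.

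\para{Back to the cutoff.} Each step of either ladder consumes one aleph, so neither construction works below $\aleph_\omega$. The question remains open for $\aleph_0<\kappa<\aleph_\omega$, in particular for light condensed anima. It also remains open for $\kappa=\aleph_\omega$ without assumptions on cardinal arithmetic.

\end{document}
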